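\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Slide}{\mathrm{Slide}}
\newcommand{\slide}{\mathrm{slide}}
\newcommand{\defn}{\textbf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{MainThm}{Theorem \ref{thm:main}}
\newtheorem*{KeyProp}{Proposition \ref{prop:key}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\title[Reduced degenerations on $\Mbar_{0,n}$]{Reduced degenerations for products of $\psi$ and $\omega$ classes \\ on $\Mbar_{0,n}$: a short proof}
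\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gillespie, Griffin and Levinson showed that explicit complete intersections representing products of $\psi$ classes, or of $\omega$ classes, on $\Mbar_{0,n+3}$ degenerate to generically reduced unions of boundary strata, indexed by slide rules on trees. We give a short proof of their theorem that uses neither intersection theory nor tropical geometry. It rests on one local observation: the coordinates of a Kapranov map are squarefree monomials, totally ordered by divisibility. The proof shows that the limits are in fact reduced, which answers a question of the same authors and lifts their product formulas to $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be the ordered set $\{a<b<c<1<\cdots<n\}$, and let $\Mbar_{0,S}=\Mbar_{0,n+3}$ denote the moduli space of stable $S$-marked complex curves of genus $0$. For $1\le i\le n$, the cotangent lines at the marked point $p_i$ form a line bundle $\LL_i$, and $\psi_i=c_1(\LL_i)$. Pulling back the class $\psi_i$ of $\Mbar_{0,i+3}$ along the map that forgets $p_{i+1},\ldots,p_n$ gives the class $\omega_i$.

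For a tuple $\bk=(k_1,\ldots,k_n)$ of nonnegative integers, put $\psi^\bk=\prod\psi_i^{k_i}$ and $\omega^\bk=\prod\omega_i^{k_i}$. Gillespie, Griffin and Levinson \cite[Theorem 1.5]{GGL} represented these products by intersections of moving hyperplanes. They identified the support of the limit of each intersection and proved that the limit is generically reduced. They asked whether it is reduced \cite[Problem 6.10]{GGL}.

In this paper we show that it is, and that this stronger statement is the easier one to prove. A reduced union of boundary strata is locally defined by monomials, so with reducedness as the inductive hypothesis we can write down the equations of the next limit directly.

\subsection{Degenerations and reducedness}

The Kapranov map $|\psi_i|:\Mbar_{0,S}\to\PP^n$ is given by sections $z_j$ of $\LL_i$, indexed by $j\in S\setminus\{a,i\}$ and normalized in Section \ref{sec:kapranov}. We suppress $i$ from their notation. Let $e(j)$ be the number of elements of $S\setminus\{a,i\}$ smaller than $j$.

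\begin{definition}[{\cite[Definitions 1.1 and 1.4]{GGL}}]
Let $V_i^\psi(t)\subset\Mbar_{0,S}$ be the zero scheme of
\[
f_i(t)=\sum_{j\in S\setminus\{a,i\}}t^{e(j)}z_j=z_b+tz_c+\cdots,
\]
and let $V_i^\omega(t)\subset \Mbar_{0,S}$ be the preimage of the hypersurface $V_i^\psi(t)$ of $\Mbar_{0,i+3}$. For independent parameters $\vec t=(t_{i,j})$, set
\[
V^\psi(\bk;\vec t\,)=\bigcap_{i=1}^n\bigcap_{j=1}^{k_i}V_i^\psi(t_{i,j}),\qquad
V^\omega(\bk;\vec t\,)=\bigcap_{i=1}^n\bigcap_{j=1}^{k_i}V_i^\omega(t_{i,j}).
\]
\end{definition}

We write $X_T$ for the closed boundary stratum of a stable tree $T$. For a set $\bT$ of stable trees, we write
\[
X(\bT)=\bigcup_{T\in\bT}X_T,\quad\text{with its \emph{reduced} scheme structure.}
\]
The operation $\slide_i$ on trees, and the sets $\Slide^\psi(\bk)$ and $\Slide^\omega(\bk)$ built from it, are recalled in Section \ref{sec:slides}.

\begin{thm}\label{thm:main}
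Let $\lim_{\vec t\to\vec 0}$ be the iterated flat limit in which $t_{1,1},\ldots,t_{1,k_1},t_{2,1},\ldots,t_{n,k_n}$ are sent to $0$ one at a time, in that order. For every $\bk$, there are equalities of schemes
\[
\lim_{\vec t\to\vec 0}V^\psi(\bk;\vec t\,)=X(\Slide^\psi(\bk)),\qquad
\lim_{\vec t\to\vec 0}V^\omega(\bk;\vec t\,)=X(\Slide^\omega(\bk)).
\]
Thus both limits are reduced. Their irreducible components are the strata $X_T$ with $T$ in the respective slide set.
\end{thm}

The main step is the following statement about one hyperplane and an arbitrary union of strata.

\begin{prop}\label{prop:key}
For any set $\bT$ of stable trees and any $1\le i\le n$, we have, as schemes,
\[
\lim_{t\to0}\big(X(\bT)\cap V_i^\psi(t)\big)=X(\slide_i(\bT)).
\]
\end{prop}

The idea of its proof is visible in the smallest example.

\begin{example}[Local equations for $\psi_1\psi_2$]
Let $n=2$. The limit of $V_1^\psi(t)$ is
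\[
Z=D(12|abc)\cup D(c12|ab)\cup D(c1|ab2).
\]
At the point where the first two divisors cross, there are local coordinates $x,y$ in which $Z$ is $xy=0$ and $|\psi_2|$ is $[z_b:z_c:z_1]=[xy:x:1]$. So $f_2(t)=xy+tx+t^2$, and on $Z$ we have
\[
f_2(t)=t(x+t),\qquad y\,f_2(t)=t^2y.
\]
Dividing by powers of $t$ and setting $t=0$ shows that $x$ and $y$ both lie in the ideal of the limit of $Z\cap V_2^\psi(t)$. In general, we obtain every required equation as the lowest coefficient of a single multiple of $f_i(t)$.
\end{example}

\subsection{Application to product formulas}

The Chow ring identities below are \cite[Corollary 1.6]{GGL}. It was observed in \cite[Section 6.5]{GGL} that reducedness would give their analogues in $K$-theory. Let $\LL_i^\omega$ be the pullback of $\LL_i$ from $\Mbar_{0,i+3}$.

\begin{corollary}\label{cor:main}
In $A^\bullet(\Mbar_{0,S})$ we have $\psi^\bk=\sum_{T\in\Slide^\psi(\bk)}[X_T]$ and $\omega^\bk=\sum_{T\in\Slide^\omega(\bk)}[X_T]$. In $K(\Mbar_{0,S})$ we have
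\[
\prod_{i}\big(1-[\LL_i]^{-1}\big)^{k_i}=[\cO_{X(\Slide^\psi(\bk))}],\qquad
\prod_{i}\big(1-[\LL_i^\omega]^{-1}\big)^{k_i}=[\cO_{X(\Slide^\omega(\bk))}].
\]
\end{corollary}

\subsection{Relation to earlier proofs}

The hyperplanes and the slide rules are due to \cite{GGL}. So are the case of Proposition \ref{prop:key} with a single tree \cite[Lemma 1.2]{GGL}, the plan of inducting on the last hyperplane, and the use of flat pullback for $\omega$ classes. We reprove what we need of this.

The proof in \cite{GGL} controls each limit only at its generic points. To move a hyperplane past a limit, it combines a bound on intersection multiplicities, a theorem on dynamic intersections \cite[Proposition 8.2 and Corollary 11.1]{Fulton}, semicontinuity of fiber dimension, and a lemma on generic reducedness in families. A separate injectivity lemma for slides then rules out multiplicities. None of these is needed here. Proposition \ref{prop:key} determines the whole scheme structure, and once the limit is known to be reduced, moving a hyperplane past it takes one inequality of Hilbert polynomials.

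A second approach is due to Griffin, Levinson, Ramadas and Silversmith \cite{GLRS}. They prove a general formula for limit cycles in tropical compactifications. Together with the Osserman--Payne lifting theorems and an analysis of metric trees, it gives the support and the cycle of one-parameter limits for products of arbitrary pullbacks of $\psi$ classes \cite[Section 1.4]{GLRS}. We do not recover their tropical results.

Two of our tools are familiar from other settings. Monomial expressions along nested sets appear in the charts of De Concini and Procesi \cite{DP}. Exhibiting leading terms, and turning a containment into an equality by comparing Hilbert functions, are standard techniques for Gr\"obner degenerations \cite[Chapter 15]{Eisenbud}. The new ingredient is the divisibility argument that proves Proposition \ref{prop:key} for unions of strata.

\subsection{Outline of paper}

Section \ref{sec:background} collects standard facts about $\Mbar_{0,S}$, and Section \ref{sec:slides} recalls the slide rules. The results above are proved in Section \ref{sec:limits}. Section \ref{sec:discussion} contains two closing observations and a problem.

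\section{Background}\label{sec:background}

We work over an arbitrary field $F\supseteq\CC$, so that parameters which have not yet been sent to $0$ can be absorbed into the ground field. The strata, their reduced unions, and the facts in this section are all compatible with extension of the ground field.

\subsection{Boundary strata and stable trees}\label{sec:strata}

A \defn{stable tree} has leaves labeled by $S$ and no vertices of degree $2$. We record an internal edge by the set $A\subset S\setminus a$ of leaves that it separates from $a$, so that $2\le|A|\le n+1$. The letter $A$ always denotes a subset of $S\setminus a$ of such a size. We identify a tree with its set of internal edges. Stable trees are then exactly the \defn{nested} families of sets $A$, meaning that any two members are disjoint or comparable.

Write $D_A=D(A|S\setminus A)$ for the boundary divisor of curves with a node separating $A$ from its complement. We use the following facts from \cite{Knudsen,Keel}.

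\begin{itemize}
\item The variety $\Mbar_{0,S}$ is smooth and projective, and $\sum_A D_A$ has simple normal crossings. A family $T$ has $\bigcap_{A\in T}D_A\neq\emptyset$ exactly when it is nested. The intersection is then the stratum $X_T$, which is smooth and irreducible of codimension $|T|$. It lies in $D_A$ only if $A\in T$.
\item The forgetting map $\pi_n:\Mbar_{0,S}\to\Mbar_{0,S\setminus n}$ is the universal curve, so it is flat with reduced fibers. The preimage of $X_T$ is the union of the strata whose trees arise by attaching the leaf $n$ to an internal vertex of $T$.
\end{itemize}

Let $\pi_n^{-1}(\bT)$ be the set of trees that arise in this way from members of $\bT$. A scheme that is flat with reduced fibers over a reduced base is reduced \cite[Corollary to Theorem 23.9]{Matsumura}, so as schemes
\begin{equation}\label{eq:pullback}
\pi_n^{-1}(X(\bT))=X(\pi_n^{-1}(\bT)).
\end{equation}

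\subsection{Kapranov coordinates}\label{sec:kapranov}

Fix $i$. The bundle $\LL_i$ is generated by global sections $z_j$, for $j\in S\setminus\{a,i\}$, such that $z_j/z_l=p_j/p_l$ on any smooth curve coordinatized by $p_a=0$ and $p_i=\infty$ \cite{Kapranov}. These are the coordinates used in \cite{GGL}. Their divisors are the usual boundary expressions for $\psi_i$:
\begin{equation}\label{eq:div}
\operatorname{div}(z_j)=\sum_{A\,:\ i\in A,\ j\notin A}D_A.
\end{equation}
Indeed, for $l\ne j$ the function $z_j/z_l$ is a cross-ratio of $p_a,p_i,p_j,p_l$, and its divisor of zeros is the sum of the $D_A$ with $i,l\in A$ and $j\notin A$, each taken once \cite{Keel}. Since the sections have no common zero, the order of $z_j$ along a prime divisor is the maximum over all $l$ of the order of $z_j/z_l$. This gives \eqref{eq:div}.

\section{Slide rules}\label{sec:slides}

The two definitions below are from \cite[Section 3]{GGL}. Let $T$ be a stable tree and let $v_i$ be the vertex adjacent to the leaf $i$. Call a component of $T\setminus v_i$ a \defn{free branch} if it contains neither $a$ nor $i$. The smallest leaf on any free branch is the \defn{$i$-minimal} leaf, denoted $m(T)$.

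\begin{definition}[Slide at $i$]
Subdivide the edge leading from $v_i$ toward $a$ by a new vertex. Transfer some, but not all, of the free branches from $v_i$ to the new vertex, always including the branch that contains $m(T)$. The set of all resulting trees is $\slide_i(T)$. We put $\slide_i(\bT)=\bigcup_{T\in\bT}\slide_i(T)$.
\end{definition}

\begin{definition}[Slide sets]
Let $*$ be the tree with no internal edges. With exponents denoting iteration, set
\begin{align*}
\Slide^\psi(\bk)&=\slide_n^{k_n}\circ\cdots\circ\slide_1^{k_1}(\{*\}),\\
\Slide^\omega(\bk)&=\slide_n^{k_n}\circ\pi_n^{-1}\big(\Slide^\omega(k_1,\ldots,k_{n-1})\big),
\end{align*}
where the second recursion starts from $\{*\}$ at $n=0$.
\end{definition}

We translate a slide into Kapranov coordinates.

\begin{lemma}\label{lem:slide}
Let $T$ be a stable tree and let $m=m(T)$.
\begin{enumerate}
\item The smallest $j$ for which $z_j$ does not vanish identically on $X_T$ is $j=m$.
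\item The set $\slide_i(T)$ consists of the nested families $T\cup\{A\}$ with $i\in A$ and $m\notin A$. Hence $X_T\cap\{z_m=0\}=X(\slide_i(T))$ as sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ consist of $i$ and the leaves of the free branches. It is the smallest member of $T\cup\{S\setminus a\}$ that contains $i$. By \eqref{eq:div}, $z_j$ vanishes on $X_T$ exactly when $j\notin B$, which proves (1).

A slide adds one edge $A$, consisting of $i$ and the leaves of the free branches left at $v_i$; in particular $m\notin A$. Conversely, suppose $T\cup\{A\}$ is nested, $i\in A$ and $m\notin A$. Then $A$ meets $B$ without containing it, so $A\subset B$. Since $i\in A$, nestedness forces $A$ to contain all or none of the leaves of each free branch. It contains at least one such branch because $|A|\geq 2$, so $T\cup\{A\}$ is a slide. The last assertion now follows from \eqref{eq:div}.
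\end{proof}

\section{Limiting hyperplanes and product formulas}\label{sec:limits}

\subsection{Flat limits}

Let $M$ be a projective variety over $F$ with a very ample bundle $\cO(1)$, and let $W\subseteq M_{F(t)}$ be a closed subscheme. Its scheme-theoretic closure in $M\times\Aff^1$ is the unique closed subscheme that is flat over $\Aff^1$ with generic fiber $W$ (see \cite[Proposition III.9.8]{Hartshorne}). The \defn{flat limit} $\lim_{t\to0}W$ is the fiber of this closure over $0$. In particular, if $g,g_1,\ldots,g_r$ are local functions on $M$, then
\begin{equation}\label{eq:lowest}
t^e(g+tg_1+\cdots+t^rg_r)\in I(W)\quad\Longrightarrow\quad g\in I\big(\lim_{t\to0}W\big).
\end{equation}

For $W$ defined over $F(\vec t\,)=F(t_1,\ldots,t_r)$, the iterated limit first sends $t_1\to0$ over the ground field $F(t_2,\ldots,t_r)$, then sends $t_2\to0$, and so on. (One may equally keep all the parameters as polynomial variables, saturating with respect to each in turn and setting it to $0$. Both procedures produce the ideal of lexicographically lowest coefficients.)

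Flat limits preserve inclusions and fix subschemes defined over $F$. They commute with pullback along a flat map $M'\to M$, by the uniqueness above. They also preserve the Hilbert polynomial $\chi(L|_W(d))$ for every line bundle $L$ on $M$ \cite[Theorem III.9.9 and its proof]{Hartshorne}. Iterated limits inherit all of these properties.

The next lemma is a form of the standard slicing criterion for flatness.

\begin{lemma}\label{lem:commute}
Let $W\subseteq M_{F(\vec t\,)}$ be a closed subscheme whose limit $Z=\lim_{\vec t\to\vec0}W$ is reduced. Let $H\subseteq M$ be the zero scheme of a section $f$ of a line bundle $L$, defined over $F$. If $H$ contains no irreducible component of $Z$, then $\lim_{\vec t\to\vec0}(W\cap H)=Z\cap H$ as schemes.
\end{lemma}

\begin{proof}
The limit $Y$ of $W\cap H$ is a closed subscheme of $Z\cap H$. The map $f:L^{-1}|_W\to\cO_W$ has cokernel $\cO_{W\cap H}$, and the corresponding map on $Z$ is injective by hypothesis. So for $d\gg0$,
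\begin{align*}
\chi(\cO_Y(d))=\chi(\cO_{W\cap H}(d))&\ge\chi(\cO_W(d))-\chi(L^{-1}|_W(d))\\
&=\chi(\cO_Z(d))-\chi(L^{-1}|_Z(d))=\chi(\cO_{Z\cap H}(d)).
\end{align*}
The ideal sheaf of $Y$ in $Z\cap H$ therefore has Hilbert polynomial $0$, so it is zero.
\end{proof}

\subsection{Limits of intersections}

We begin with one hyperplane.

\begin{KeyProp}
For any set $\bT$ of stable trees and any $1\le i\le n$, we have, as schemes,
\[
\lim_{t\to0}\big(X(\bT)\cap V_i^\psi(t)\big)=X(\slide_i(\bT)).
\]
\end{KeyProp}

\begin{proof}
\emph{The limit contains $X(\slide_i(\bT))$.} As this scheme is reduced, it is enough to check the containment on points. Let $T\in\bT$ and $m=m(T)$. By Lemma \ref{lem:slide}(1), on $X_T\times\Aff^1$ we have
\[
f_i(t)=t^{e(m)}\big(z_m+t(\cdots)\big),\qquad z_m|_{X_T}\ne0.
\]
The second factor defines a hypersurface that does not contain $X_T\times\{0\}$, so none of its components lies over $t=0$. Hence its fiber $X_T\cap\{z_m=0\}$ over $0$ lies in the closure of its generic fiber, and so in the limit. By Lemma \ref{lem:slide}(2), this set is $X(\slide_i(T))$.

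\smallskip
\emph{The limit is contained in $X(\slide_i(\bT))$.} We work in the local ring $R$ of a closed point $p\in\Mbar_{0,S}$. Let $U=\{A:p\in D_A\}$, and choose a local equation $x_A$ of $D_A$ for each $A\in U$. The strata through $p$ are the $X_T$ with $T\subseteq U$, and they have the prime ideals $(x_A:A\in T)$. By normal crossings, $R$ is flat over the polynomial ring $F[x_A:A\in U]$, so intersections of these ideals can be computed there. Thus the ideal of any reduced union of strata is generated by monomials in the $x_A$.

Trivialize $\LL_i$ at $p$. By \eqref{eq:div},
\[
z_j=(\text{unit})\cdot\prod_{A\in U\,:\ i\in A,\ j\notin A}x_A .
\]
The members of $U$ that contain $i$ form a chain, and those that omit $j$ form an initial segment of it. Therefore \emph{the $z_j$ are totally ordered by divisibility}. One of them is a unit, since they have no common zero.

Let $g$ be a monomial in the ideal of $X(\slide_i(\bT))$, possibly $g=1$. We must show that $g$ lies in the ideal of the limit. Let $q$ be the smallest index such that $z_q$ divides $g$, and write $g=hz_q$. We claim that
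\begin{equation}\label{eq:claim}
hz_j\ \text{ vanishes on }X(\bT)\ \text{ for every }j<q.
\end{equation}
Fix $j<q$ and a tree $T\in\bT$ with $T\subseteq U$.

\textbf{Case 1: $g$ vanishes on $X_T$.} Since $z_j$ does not divide $g$, it does not divide $z_q$. So $z_q$ divides $z_j$. Then $hz_j$ is a multiple of $g$, and it vanishes on $X_T$.

\textbf{Case 2: $g$ does not vanish on $X_T$.} Let $m=m(T)$. For each variable $x_A$ occurring in $z_m$, the family $T\cup\{A\}\subseteq U$ is a slide of $T$ by Lemma \ref{lem:slide}(2). The monomial $g$ thus vanishes on $X_{T\cup\{A\}}$ but not on $X_T$, so $x_A$ divides $g$. As $z_m$ is squarefree, it divides $g$. Hence $j<q\le m$, and $z_j$ vanishes on $X_T$ by Lemma \ref{lem:slide}(1).

This proves \eqref{eq:claim}. Since $X(\bT)$ is reduced, the ideal of $X(\bT)\cap V_i^\psi(t)$ therefore contains
\[
hf_i(t)-\sum_{j<q}t^{e(j)}hz_j=t^{e(q)}\big(g+t(\cdots)\big).
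\]
By \eqref{eq:lowest}, $g$ lies in the ideal of the limit.
\end{proof}

The main theorem follows by induction.

\begin{MainThm}
For every $\bk$, there are equalities of schemes
\[
\lim_{\vec t\to\vec 0}V^\psi(\bk;\vec t\,)=X(\Slide^\psi(\bk)),\qquad
\lim_{\vec t\to\vec 0}V^\omega(\bk;\vec t\,)=X(\Slide^\omega(\bk)).
\]
Thus both limits are reduced. Their irreducible components are the strata $X_T$ with $T$ in the respective slide set.
\end{MainThm}

\begin{proof}
We prove the equalities for all ground fields $F$ at once, by induction on $n+\sum k_i$. If $\sum k_i=0$, both sides are $\Mbar_{0,S}$. In the $\omega$ case with $k_n=0$, we pull back the equality for $(k_1,\ldots,k_{n-1})$ along the flat map $\pi_n$ and apply \eqref{eq:pullback}.

In the remaining cases, let $i$ be the largest index with $k_i>0$. In the $\omega$ case $i=n$ and $V_n^\omega=V_n^\psi$, so we can treat both cases together and drop the superscripts. Let $s=t_{i,k_i}$ be the last parameter, let $\vec u$ list the others, and let $\bk'$ be $\bk$ with $k_i$ lowered by one. Then
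\[
V(\bk;\vec t\,)=V(\bk';\vec u)\cap V_i(s),\qquad \Slide(\bk)=\slide_i(\Slide(\bk')).
\]
By induction over the field $F(s)$, the limit of $V(\bk';\vec u)$ as $\vec u\to\vec0$ is the reduced scheme $X(\Slide(\bk'))$. The hypersurface $V_i(s)$ is defined over $F(s)$. It contains no stratum $X_T$, because the coefficient $z_{m(T)}$ of $f_i(s)$ is nonzero on $X_T$. Applying Lemma \ref{lem:commute} over $F(s)$ and then Proposition \ref{prop:key} over $F$, we get
\[
\lim_{s\to0}\,\lim_{\vec u\to\vec0}V(\bk;\vec t\,)
=\lim_{s\to0}\big(X(\Slide(\bk'))\cap V_i(s)\big)=X(\Slide(\bk)).
\]

Finally, a slide adds one internal edge and attaching a leaf adds none. So the strata indexed by $\Slide(\bk)$ all have codimension $\sum k_i$, and each is an irreducible component of their union.
\end{proof}

\subsection{Application to product formulas}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Take $F=\CC$, and let $\bT$ be a set of trees with equally many internal edges. Proposition \ref{prop:key} gives a flat family over $\Aff^1$ with special fiber $X(\slide_i(\bT))$. Its general fiber is an effective Cartier divisor on $X(\bT)$, cut out by a section of $\LL_i$. The fibers of such a family have the same class in the Chow ring and in $K$-theory, so
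\[
[X(\slide_i(\bT))]=\psi_i\cdot[X(\bT)],\qquad
[\cO_{X(\slide_i(\bT))}]=\big(1-[\LL_i]^{-1}\big)\cdot[\cO_{X(\bT)}].
\]
Also $[X(\bT)]=\sum_{T\in\bT}[X_T]$, since $X(\bT)$ is reduced. Iterating gives the $\psi$ formulas. For the $\omega$ formulas, alternate these steps with flat pullback, using \eqref{eq:pullback}.
\end{proof}

\section{Further discussion and an open problem}\label{sec:discussion}

\subsection{The divisibility chain}

Proposition \ref{prop:key} does not follow formally from the case of one stratum. In $\Aff^4$, intersect the union of the planes $x=y=0$ and $u=v=0$ with the hyperplane $x+tu=0$. On each plane the limit is a reduced line, and the two lines are distinct. The limit on the union, however, has ideal $(x,u^2,uv,yu,yv)$, with an embedded point at the origin. Here neither of the coefficients $x$ and $u$ divides the other, so Case 1 of the proof fails.

\subsection{Expansions in $K$-theory}

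Reduced unions of strata are locally defined by squarefree monomials, so their scheme-theoretic intersections are again reduced. Inclusion--exclusion therefore expands the $K$-classes of Corollary \ref{cor:main} as signed sums of classes $[\cO_{X_T}]$, as anticipated in \cite[Section 6.5]{GGL}. Terms of these sums can cancel.

\begin{problem}
Give a cancellation-free rule on trees for the coefficient of $[\cO_{X_T}]$ in these expansions.
\end{problem}

\end{document}
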